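\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\GG}{{\mathcal G}}
\DeclareMathOperator{\lcm}{lcm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[lemma]{Remarks}
\newtheorem{examples}[lemma]{Examples}

\begin{document}

\title[Prime factors of the Milnor number]
{Quasihomogeneous singularities and the prime factors of the Milnor number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hertling and Kurbel proved that a quasihomogeneous singularity with prime
Milnor number is of chain type and has simple monodromy eigenvalues.
We remove the hypothesis on the Milnor number. If $\mu=kp$ with $p$ prime,
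then the Milnor lattice has $k$ generators as a module over the monodromy,
all eigenvalues have multiplicity at most $k$, and there are at most $k-1$
moduli. These bounds are attained for every $k$. Up to squares, all but
$O(\log k)$ variables form one chain, and the remaining weights have
denominators bounded by a fixed power of $k$. We also determine the Milnor
numbers which occur in three and in four variables.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

\noindent
Let $f$ be a quasihomogeneous polynomial in $n$ variables with an isolated
singularity at $0$, weights less than $\frac12$ and Milnor number $\mu$.
Hertling and Kurbel \cite[Theorem 6.1]{HK} discovered that a prime $\mu$ forces
$$f=x_1^{a_1+1}+x_2^{a_2}x_1+...+x_n^{a_n}x_{n-1}$$
after renumbering and rescaling. They also showed that the denominators of
the weights are then $(a_1+1)a_2...a_j$ and that the monodromy has simple
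eigenvalues. The later papers \cite{HZ}\cite{HM1}\cite{HM2} study the
characteristic polynomial and the integral monodromy, but we know of no
extension of this theorem to composite Milnor numbers. Here we extend it to
all of them. We write $\mu=kp$ with a prime number $p$, so that \cite{HK}
treats the case $k=1$.

Section \ref{s2} recalls the graph of a singularity and proves two lemmas on
common divisors of the numerators of the weights.

Section \ref{s3} treats the monodromy. By theorem \ref{t3.1} the Milnor lattice
is generated by $k$ elements and their images under the powers of the
monodromy. Hence no eigenvalue has multiplicity above $k$, and $f$ has at most
$k-1$ moduli. All three bounds are optimal for every $k$. The proof is
topological and needs no classification.

Section \ref{s4} treats the shape of $f$. By theorem \ref{t4.1} all but
$O(\log k)$ variables lie on one chain, the denominators along it grow as in
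the prime case with $O(\log k)$ exceptions, and the other denominators are at
most $k^{O(1)}$. The constants do not depend on $n$ or $p$. These orders of
magnitude are optimal. We do not determine the best constants, but we disprove
the obvious guess $\log_2k$ for the number of variables off the chain.
The section ends with a version of the degree bound \cite[Theorem 4.1]{HK}
which does not depend on $n$.

Section \ref{s5} finds all numbers which are not Milnor numbers of such
polynomials in three or four variables. This answers the question in
\cite[Remarks 6.4 (ii)]{HK} for $n=3$ and $n=4$.

\section{Weights, graphs and common divisors}\label{s2}

\noindent
A {\it singularity} will mean a quasihomogeneous polynomial
$f\in\C[x_1,...,x_n]$ of weighted degree $1$, with rational weights
$w_j\in(0,1)$ and an isolated singularity at $0$. Put $N=\{1,...,n\}$ and
$$w_j=\frac{s_j}{t_j}\textup{ in lowest terms},\quad b_j=t_j-s_j,\quad
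\mu_j=\frac{b_j}{s_j},\quad d=\lcm(t_1,...,t_n).$$
For $I\subset N$ let $\mu(I)=\prod_{j\in I}\mu_j$. The Milnor number is
$\mu=\mu(N)$ \cite{MO}.

Except in section \ref{s3} we suppose that all $w_j<\frac12$. By \cite{Sa} this
means that $f$ has multiplicity at least $3$, and it can be achieved by
splitting off squares. Then $\mu_j>1$, $t_j<2b_j$ and $\mu\geq2^n$.

The following condition on a set $R$ of monomials of weighted degree $1$ is due
to Kouchnirenko \cite{Ko}.
\begin{itemize}
\item[(C)] For each nonempty $J\subset N$ there are at least $|J|$ indices $h$
such that $R$ contains a product of $x_h$ and a monomial in the $x_j$, $j\in J$.
\end{itemize}
The monomials of a singularity satisfy (C). Conversely, if (C) holds for all $J$
with $|J|\leq\frac{n+1}2$, then a generic linear combination of the elements of
$R$ is a singularity \cite[Lemma 2.1, Theorem 2.2]{HK}.

As in \cite[section 3]{HK}, choose a map $\kappa:N\to N$ such that $f$ contains
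monomials $x_j^{a_j}x_{\kappa(j)}$ for all $j$. Then $a_j\geq2$ and
$a_jw_j=1-w_{\kappa(j)}$. With $\gamma_j:=\gcd(a_j,b_{\kappa(j)})$ this gives
\begin{equation}\label{2.1}
\gamma_js_j=b_{\kappa(j)},\qquad t_j=\frac{a_j}{\gamma_j}\,t_{\kappa(j)}.
\end{equation}
The products $a(I)$ and $\gamma(I)$ are defined like $\mu(I)$.

The graph of $\kappa$ has the arrows $j\to\kappa(j)$, and we call $j$ a
{\it child} of $\kappa(j)$. A {\it leaf} is a vertex without children. Fixed
points count as cycles of length $1$, so each component has exactly one cycle.
Let $P(h)=\{h,\kappa(h),\kappa^2(h),...\}$ be the path from $h$. For $e\in P(h)$
let $[h,e)$ be the set of vertices on this path before the first visit to $e$.
By \eqref{2.1}, $t_e$ divides $t_h$, and
\begin{equation}\label{2.2}
a[h,e)=\gamma[h,e)\frac{t_h}{t_e},\qquad
\mu[h,e)=\gamma[h,e)\frac{b_h}{b_e}=a[h,e)\frac{1-w_h}{1-w_e}.
\end{equation}
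The first lemma is essentially known, from \cite[section 4]{HK} and
\cite[Lemma 2]{KS}.

\begin{lemma}\label{t2.1}
(a) The weights on a cycle $Z$ have the same denominator $t$, and
$\mu(Z)=a(Z)\equiv(-1)^{|Z|}\bmod t$.

(b) If the path from $h$ enters its cycle $Z$ at $e$, then
\begin{equation}\label{2.3}
\mu=b_h\cdot\frac{a(Z)}{b_e}\cdot\gamma[h,e)\cdot\mu(N-P(h)),
\end{equation}
and all four factors are at least $1$. In particular $b_h\leq\mu(P(h))\leq\mu$.

(c) A weight $w>\frac13$ occurs at most as often as the weight $1-2w$.
\end{lemma}

{\bf Proof:}
(a) The denominators divide one another, so they are equal and $\gamma_j=a_j$ on
$Z$. Now use \eqref{2.1} and $b_j\equiv-s_j\bmod t$.

(b) This follows from \eqref{2.2} and $a(Z)\geq t-1\geq b_e$.

(c) Apply (C) to $J=\{j\,|\,w_j=w\}$. The only multiple of $w$ in
$(\frac12,1)$ is $2w$. \hfill$\Box$

\begin{lemma}\label{t2.2}
Let $u\neq y$ be children of $i$. Then there is a vertex $h\neq i$ with
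$$\gcd(s_u,s_y)\,|\,b_h\qquad\textup{and}\qquad t_h\,|\,\lcm(t_u,t_y).$$
\end{lemma}

{\bf Proof:}
By (C) for $J=\{u,y\}$ there is an $h\neq i$ with $1-w_h\in\Z w_u+\Z w_y$.
This group is generated by the reduced fraction $\gcd(s_u,s_y)/\lcm(t_u,t_y)$.
\hfill$\Box$

\begin{lemma}\label{t2.3}
(a) If $e\in P(h)$, then $\gcd(b_h,s_e)\leq\mu[h,e)$.

(b) If $e\in P(h)\cap P(i)$ and $\mu[h,e)\neq\mu[i,e)$, then
$$\gcd(b_h,b_i)\leq\mu[h,e)+\mu[i,e).$$
\end{lemma}

{\bf Proof:}
Put $B_h=(-1)^{|[h,e)|}\gamma[h,e)b_h$. For $j\in[h,e)$ we have
$b_{\kappa(j)}\equiv-\gamma_jb_j\bmod t_e$. Therefore
$$B_h\equiv b_e\equiv-s_e\bmod t_e,\qquad |B_h|=b_e\,\mu[h,e).$$
The number $b_h$ divides $B_h$ and is coprime to $t_e$. So in (a)
$t_e\gcd(b_h,s_e)$ divides $B_h+s_e$, and $0<|B_h+s_e|\leq t_e\,\mu[h,e)$.
In (b) $t_e\gcd(b_h,b_i)$ divides $B_h-B_i\neq0$. \hfill$\Box$

\section{Milnor number versus monodromy}\label{s3}

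\noindent
Let $H$ be the Milnor lattice of $f$, that is, the reduced homology in degree
$n-1$ of the Milnor fibre, and let $\phi$ be the monodromy. Let $Q_\alpha$ be the
part of weighted degree $\alpha$ of the Jacobi algebra. The {\it number of moduli}
of $f$ is $\dim Q_1$. It is the codimension of the orbit of $f$ under the
quasihomogeneous coordinate changes in the space of polynomials of weighted
degree $1$.

\begin{theorem}\label{t3.1}
Let $f$ be a singularity with $\mu=kp$, where $p$ is a prime number.

(a) The $\Z[\phi]$-module $H$ is generated by $k$ elements.

(b) Each eigenvalue of $\phi$ has multiplicity at most $k$.

(c) $f$ has at most $k-1$ moduli.

(d) For every $k\geq1$ there are infinitely many $p$ for which one singularity
attains all three bounds.
\end{theorem}

\begin{remarks}\label{t3.2}
(i) For $k=1$, part (b) is in \cite[Theorem 6.1 (c)]{HK}. Part (a) for $k=1$
follows from that theorem together with Orlik's conjecture for the chain type,
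which is proved in \cite{HM1}. Both arguments depend on knowing $f$ explicitly.

(ii) For a chain, Orlik and Randell \cite{OR} found a cyclic $\mu$-th root of
the monodromy. Varolgunes \cite{Va} studied it by adding one linear monomial to
the chain, which gives a function whose critical points are permuted cyclically.
The perturbation below generalizes this one.
\end{remarks}

{\bf Proof of theorem \ref{t3.1}:}
Step 1 constructs a perturbation whose critical points fall into few orbits.
Steps 2 and 3 show that one critical point from each orbit suffices to generate
$H$. Step 4 deduces (b) to (d).

\medskip
{\bf Step 1.}
Put $v_j=dw_j$. The circle acts on $x\in\C^n$ by
$\lambda x=(\lambda^{v_j}x_j)_j$ and on parameters $z\in\C^n$ by
$\lambda*z=(\lambda^{d-v_j}z_j)_j$. The functions $F_z=f-\sum_jz_jx_j$ satisfy
\begin{equation}\label{3.1}
F_{\lambda*z}(\lambda x)=\lambda^dF_z(x).
\end{equation}
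Choose a Milnor ball $B$, a small disk $\Delta=\{|\tau|\leq\eta\}$ and a much
smaller ball $U$ of parameters, all centered at $0$. For $z\in U$ the critical
points of $F_z$ in $B$ have total Milnor number $\mu$, and their values lie in the
interior of $\Delta$. The groups $\widetilde H_{n-1}(B\cap F_z^{-1}(\tau),\Z)$
form a local system $\HH$ on the complement of the discriminant in
$U\times\Delta$. Its restriction to $U\times\partial\Delta$ has stalk $H$ and
monodromy $\phi$.

The $p$-adic valuation of $\mu=\prod_j(d-v_j)/v_j$ is positive. So there is a
power $q$ of $p$ such that the sets
$$J=\{j\,|\,q\textup{ divides }v_j\},\qquad K=\{j\,|\,q\textup{ divides }d-v_j\}$$
satisfy $|J|<|K|$. Let $G$ be the group of $q$-th roots of unity. Its fixed space
is the coordinate subspace $\C^J$ for the first action and $\C^K$ for the second.
As $|J|<|K|$, we can choose $z\in U\cap\C^K$ outside the image of $\C^J$ under
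the gradient of $f$. Put $F=F_z$.

By \eqref{3.1} $G$ permutes the critical points of $F$, and by the choice of $z$
it fixes none of them. So each orbit has at least $p$ elements. If $\Sigma$ is a
set of representatives of the orbits, the local Milnor numbers therefore satisfy
\begin{equation}\label{3.2}
\sum_{\xi\in\Sigma}\mu(F,\xi)\leq k.
\end{equation}

\medskip
{\bf Step 2.}
Let $\Delta^*$ be $\Delta$ without the critical values of $F$. We regard $\HH$ as
a local system on $\Delta^*$, with $H$ as the stalk at $\eta$. For a critical
point $\xi$ let $D_\xi$ be a small punctured disk around $F(\xi)$. The images of
the local Milnor lattices at $\xi$ form a subsystem $\VV_\xi$ of $\HH$ over
$D_\xi$, whose stalks are generated by $\mu(F,\xi)$ elements. We use two facts
from Picard--Lefschetz theory \cite[ch.~2]{AGV}.
\begin{itemize}
\item[(PL1)] If $\phi_\tau$ is the local monodromy around a critical value $\tau$,
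then the image of $\phi_\tau-1$ lies in $\sum_{F(\xi)=\tau}\VV_\xi$.
\item[(PL2)] A subsystem of $\HH$ over $\Delta^*$ which contains all $\VV_\xi$
is equal to $\HH$.
\end{itemize}

Let $\rho_1>...>\rho_\ell\geq0$ be the absolute values of the critical values. Put
$\Delta_j=\{\tau\in\Delta^*\,|\,|\tau|>\rho_j\}$ and $\Delta_{\ell+1}=\Delta^*$.
These sets are connected and $G$-invariant. If $|F(\xi)|=\rho_j$, then
$D_\xi\cap\Delta_j$ is nonempty and connected.

For each $\xi\in\Sigma$, with $|F(\xi)|=\rho_j$, transport a stalk of $\VV_\xi$ to
$\eta$ along some path in $\Delta_j$. Let $H'\subset H$ be the smallest
$\phi$-invariant subgroup which contains these subgroups. As $\phi$ has finite
order, \eqref{3.2} shows that $H'$ is generated by $k$ elements over $\Z[\phi]$.

Being $\phi$-invariant, $H'$ extends to a subsystem over $U\times\partial\Delta$.
By \eqref{3.1} the circle acts on $\HH$ over $U\times\partial\Delta$. The circle
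is connected, so each of its elements acts by parallel transport and preserves
this subsystem. In particular, {\it the restriction of the subsystem to
$\{z\}\times\partial\Delta$ is $G$-invariant}.

\medskip
{\bf Step 3.}
We show by induction that $H'$ extends to a subsystem $\HH'$ over $\Delta_j$.
This is clear for the annulus $\Delta_1$. Suppose that it holds for some
$j\leq\ell$. Then $\HH'$ is $G$-invariant, because it is so over $\partial\Delta$
and $\Delta_j$ is connected. By construction $\HH'$ contains $\VV_\xi$ over
$D_\xi\cap\Delta_j$ for all $\xi\in\Sigma$ with $|F(\xi)|=\rho_j$. An element
$\zeta\in G$ maps $\VV_\xi$ to $\VV_{\zeta\xi}$. So the same holds for all
critical points $\xi$ with $|F(\xi)|=\rho_j$.

By (PL1) $\HH'$ is stable under the local monodromies around the critical values
of absolute value $\rho_j$. The loops around these values and the loops in
$\Delta_j$ generate $\pi_1(\Delta_{j+1})$. Hence $\HH'$ extends to $\Delta_{j+1}$.

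In the end $\HH'$ is defined over $\Delta^*$ and contains all $\VV_\xi$.
Now (PL2) gives $H'=H$, which proves (a).

\medskip
{\bf Step 4.}
The monodromy is semisimple, and by (a) each eigenspace has a spanning set with
$k$ elements. This proves (b). The eigenvalues are the numbers
$\exp(-2\pi i(\alpha+\sum_jw_j))$, counted $\dim Q_\alpha$ times \cite{Br}.
So $Q_0=\C$ and $Q_1$ contribute to the same eigenvalue, and (c) follows.

For (d) choose a prime number $p=(k+1)e-1$ with $e\geq2$, by Dirichlet's theorem,
and take $f=x_1^{k+1}+x_2^{p+1}$. The monomials $x_1^ix_2^{e(k+1-i)}$ with
$1\leq i\leq k-1$ form a basis of $Q_1$. So the bound in (c) is attained, and
therefore so are those in (b) and (a). \hfill$\Box$

\section{The case Milnor number $=k\,\cdot$ prime number}\label{s4}

\begin{theorem}\label{t4.1}
There is an absolute constant $c$ with the following property. Let $f$ be a
singularity with weights less than $\frac12$ and with $\mu=kp$, where $p$ is a
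prime number. Let $\kappa$ be any map as in section \ref{s2}. Then, after
renumbering the variables, there is an $m\in N$ such that the following holds.

(a) $\kappa(j)=j-1$ for $2\leq j\leq m$, so $f$ contains the monomials
$$x_2^{a_2}x_1,\quad x_3^{a_3}x_2,\quad ...,\quad x_m^{a_m}x_{m-1}.$$
Furthermore $t_m-s_m=k'p$ with an integer $k'\leq k$.

(b) $n-m\leq c\log_2k$, and $t_j\leq k^c$ for all $j>m$.

(c) $s_1\gamma_2...\gamma_m\leq k^c$. In particular,
$$t_j=a_jt_{j-1}\qquad\textup{and}\qquad s_j=t_{j-1}-s_{j-1}$$
hold for all $j\in\{2,...,m\}$ with at most $c\log_2k$ exceptions.
\end{theorem}

For $k=1$ this says that $m=n$, $s_1=1$ and $\gamma_2=...=\gamma_n=1$, which is the
description of the weights in \cite[Theorem 6.1]{HK}. For any fixed $k$ it leaves
only finitely many possibilities for the weights off the chain.

\begin{examples}\label{t4.2}
(i) The orders of magnitude are optimal. The singularity
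$x_1^{p+1}+x_2^3+...+x_n^3$ has $n-m=\log_2k$. For $p>k\geq2$ the singularity
$x_1^{p+1}+x_2^{k+1}$ has $m=1$ and $t_2=k+1$. If $p=(k-1)e+1$ is a large prime
number, then $x_1^{ke+1}+x_2^kx_1$ has $\mu=kp$, $m=2$ and $\gamma_2=k$.

(ii) The bound $n-m\leq\log_2k$ is false. By (C), a generic combination of
$$x_1^5,\quad x_2^3x_1,\quad x_3^2x_1,\quad x_4^3,\quad x_2x_3x_4$$
is a singularity. It has the weights $\frac1{15}(3,4,6,5)$ and $\mu=3\cdot11$.
Here $\kappa$ is unique, and $n-m\geq2>\log_23$.

(iii) The chain need not end in a pure power. The weights \eqref{5.1} below admit
no pure power at all, and they have $k=3$ whenever $4a+1$ is prime.
\end{examples}

{\bf Proof of theorem \ref{t4.1}:}
The case $k=1$ is \cite[Theorem 6.1]{HK}, so let $k\geq2$. We write $X\preceq Y$ if
$X\leq k^{c'}Y$ with an absolute constant $c'$. Step 1 chooses the chain. Steps 2
and 3 study its branch points. Here we need (C) for $|J|=2$, whereas the proof in
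\cite{HK} needs it only for $|J|=1$. Steps 4 to 6 derive the estimates.

Choose $j_0$ with $p\,|\,b_{j_0}$. If $p\preceq1$, then $\mu\preceq1$. As
$2^n\leq\mu$ and $t_j<2\mu$, the theorem then holds for the chain which consists
of $j_0$ alone. So we are done whenever we find $p\preceq1$.

\medskip
{\bf Step 1.}
Let $D$ be the component of $j_0$ and $Z$ its cycle, with denominator $t$ and with
$A=a(Z)$. If $D=Z$, put $C=Z$. Otherwise let $C$ be the path from a leaf, chosen so
that $j_0\in C$. Number the vertices such that
$$C=\{1,...,m\},\quad Z=\{1,...,r\},\quad \kappa(1)=r,\quad
\kappa(j)=j-1\textup{ for }2\leq j\leq m.$$
Put $T=C-Z$ and $S=N-C$. We have $b_m>t_m/2\geq t_{j_0}/2>p/2$. So \eqref{2.3} for
$h=m$ gives
\begin{equation}\label{4.1}
A\preceq t,\qquad\gamma(T)\preceq1,\qquad\mu(S)\preceq1.
\end{equation}
Together with lemma \ref{t2.1} (b) and \eqref{2.2} this implies
\begin{align}
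t_h&\preceq1&&\textup{if }h\notin D,\label{4.2}\\
a[h,e)&\leq2\mu[h,e)\preceq1&&\textup{if }[h,e)\subset S,\label{4.3}\\
\mu[h,e)&\preceq t_h/t_e&&\textup{if }h\in D\textup{ and }[h,e)\cap Z=\emptyset.
\label{4.4}
\end{align}
For \eqref{4.4}, split $[h,e)$ into a path in $S$ and a path in $T$. This shows
$\gamma[h,e)\preceq1$. Finally $\gamma_2...\gamma_r=A/a_1=s_1A/b_r$, and so
\begin{equation}\label{4.5}
\gamma_2...\gamma_m\preceq s_1.
\end{equation}

\medskip
{\bf Step 2.}
In this step and the next one let $D\neq Z$, so that $m$ is a leaf. A {\it foot} is
a vertex $i\in C$ with a child in $S$. A {\it fork at $i$} is a pair $(u,y)$ of
children of $i$ of one of two kinds:
\begin{itemize}
\item $i$ is a foot, $u=i+1$ and $y\in S$;
\item $i=r\geq2$, $u=1$ and $y=r+1$ (the {\it closing fork}).
\end{itemize}

{\bf Claim.} {\it Let $(u,y)$ be a fork at $i$, and suppose that $u\in Z$ or
$s_1\preceq1$. Then one of the following holds.
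\begin{itemize}
\item[(F1)] $s_u\preceq1$.
\item[(F2)] $i<r$ and $\mu_1...\mu_i\preceq1$.
\item[(F3)] There are a foot $e<i$ and a path $[h,e)\subset S$ with
$\mu[i,e)=\mu[h,e)$.
\end{itemize}}

Put $M=\gcd(s_u,s_y)$. Then $M$ divides $b_i$ and $s_{i+1}$. As $s_u$ divides
$b_i=\gamma_ys_y$, and as $\gamma_y\preceq1$ by \eqref{4.1} or \eqref{4.3}, we have
$s_u\preceq M$. So (F1) holds if $M\preceq1$.

Lemma \ref{t2.2} gives a vertex $h\neq i$ with $M\,|\,b_h$ and
\begin{equation}\label{4.6}
t_h\leq\lcm(t_u,t_y)\preceq t_{i+1}.
\end{equation}
Indeed, the least common multiple is $t_{r+1}$ for the closing fork, and it is at
most $a_yt_{i+1}$ for the other forks. If $h\notin D$, then $M\preceq1$ by
\eqref{4.2}. If $i\geq r$ and $i+1\in P(h)$, then lemma \ref{t2.3} (a), \eqref{4.4}
and \eqref{4.6} give $M\leq\mu[h,i+1)\preceq1$. We exclude these two cases.

Let $e$ be the first vertex of $P(i)$ on the path from $h$, and put
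$$X=\mu[h,e),\qquad Y=\mu[i,e).$$
If $i\geq r$, then $P(i)=\{1,...,i\}$, and $[h,e)\subset S$ because $i+1\notin P(h)$.
If $i<r$, then $P(i)=Z$ and $t_{i+1}=t_e$, and \eqref{4.4} and \eqref{4.6} apply.
In both cases $X\preceq1$.

Next we show $Y\preceq1$. If $u\notin Z$, then $s_1\preceq1$ by hypothesis and
$[i,e)=\{e+1,...,i\}$. So \eqref{4.5} and \eqref{2.2} give
$$Y\preceq\frac{b_i}{b_e},\qquad
b_i=\gamma_us_u\preceq M\leq b_h\leq Xb_e,$$
and hence $Y\preceq1$. If $u\in Z$, then $Z$ is the disjoint union of $[i,e)$, $[e,u)$
and $\{u\}$. Lemma \ref{t2.3} (a) and $A\preceq t<2b_u$ give
$$s_u\preceq M\leq\mu[h,u)=X\cdot\frac{A\,s_u}{Y\,b_u}\preceq\frac{s_u}{Y},$$
and again $Y\preceq1$.

If $X\neq Y$, then $M\leq X+Y\preceq1$ by lemma \ref{t2.3} (b). So let $X=Y$. As
$h\neq i$ and all $\mu_j>1$, both $[h,e)$ and $[i,e)$ are nonempty. If $e>i$, then
$i<r$ and $\{1,...,i\}\subset[i,e)$, so (F2) holds. If $e<i$, then
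$[h,e)\subset S$. For $i\geq r$ this was shown above, and for $i<r$ it holds because
every path through $T$ enters $Z$ at $r$. So $e$ is a foot, and (F3) holds.
The claim is proved.

\medskip
{\bf Step 3.}
Start with a fork at some vertex $i_0$. As long as (F3) holds, pass to a fork at the
foot $e$. The vertices decrease, so we arrive at a fork $(u,y)$ at a vertex
$i\leq i_0$ which satisfies (F1) or (F2). The paths $[h,e)\subset S$ used on the way
lead to different feet, so they are disjoint. Multiplying the equalities in (F3), we
obtain
\begin{equation}\label{4.7}
\mu[i_0,i)\leq\mu(S)\preceq1.
\end{equation}
The constant here does not depend on the number of forks visited.

\medskip
{\bf Step 4.} {\it We show $s_1\preceq1$.}
If $r=1$, then $s_1=1$. Next let $D=Z$. If $p$ divides some $b_h$ with $h\in S$, then
$p\preceq1$ by \eqref{4.2}. Otherwise $p$ divides $A$, and we can number $Z$ such that
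$p\,|\,a_1$. Then $s_1=b_r/a_1\leq k$.

Now let $D\neq Z$ and $r\geq2$. Run step 3 from the closing fork. All forks visited
have $u\in Z$, so the claim applies to them. There are three ways to stop.
\begin{itemize}
\item (F1) holds and $i=r$. Then $u=1$ and $s_1\preceq1$.
\item (F1) holds and $i<r$. Then $u=i+1\in[r,i)$, so \eqref{4.7} gives
$b_u=\mu_us_u\preceq1$. Hence $s_1<t\preceq1$.
\item (F2) holds. Then $A=\mu[r,i)\,\mu_1...\mu_i\preceq1$, and $s_1<t\leq A+1$.
\end{itemize}
With \eqref{4.5} this proves (c).

\medskip
{\bf Step 5.} {\it We show $t_h\preceq1$ for all $h\in S$.}
By \eqref{4.2}, \eqref{4.3} and \eqref{2.2} it suffices to prove $b_{i_0}\preceq1$ for
each foot $i_0$. By step 4 the claim now applies to all forks. Run step 3 from a fork
$(i_0+1,y)$ at $i_0$. In the case (F1), $b_i=\gamma_{i+1}s_{i+1}\preceq1$ by (c).
In the case (F2), $b_1=\mu_1s_1\preceq1$, and so $b_i<t\preceq1$. In both cases
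$b_{i_0}\leq\mu[i_0,i)\,b_i\preceq1$ by \eqref{4.7}.

\medskip
{\bf Step 6.}
A vertex with weight at most $\frac13$ has $\mu_j\geq2$. So $S$ contains at most
$\log_2\mu(S)=O(\log k)$ such vertices. By lemma \ref{t2.1} (c) and step 5, the other
vertices of $S$ can be mapped injectively to vertices $j\in N$ with $w_j<\frac13$ and
$t_j\preceq1$. If such a $j$ lies in $C$, then
$$2^{j-1}\leq a_2...a_j=\gamma_2...\gamma_j\,\frac{t_j}{t_1}\preceq1,$$
so $j=O(\log k)$. Altogether $|S|=O(\log k)$, which proves (b). Finally
$$\mu\,s_1\prod_{j\in S}s_j=\gamma_2...\gamma_m\,b_m\prod_{j\in S}b_j.$$
So $p\preceq1$ or $p\,|\,b_m$. As $b_m\leq\mu$, this proves (a). \hfill$\Box$

\bigskip
Let $p_1<p_2<...$ be the prime numbers and $l(n)=\prod_{i=1}^n\frac{p_i}{p_i-1}$.
Theorem 4.1 (b) in \cite{HK} says $d\leq l(n-1)\mu$ for $n\geq2$. Combined with
\eqref{2.3}, its proof yields a bound of order $\mu\log\log k$ for large $k$, whatever
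$n$ is.

\begin{proposition}\label{t4.3}
Let $f$ be as in theorem \ref{t4.1}, and let $\sigma$ be maximal with
$(p_1-1)...(p_\sigma-1)\leq k$. Then $d\leq l(\sigma+1)\mu$. No constant below
$l(\sigma)$ works for $k=(p_1-1)...(p_\sigma-1)$.
\end{proposition}

{\bf Proof:}
Assign the number $\beta=a_j$ to each leaf $j$, and $\beta=a(Z)+1$ to each component
which is a cycle $Z$ of odd length. Inequality (4.17) in \cite{HK} says
$d/\mu\leq\lcm(\beta)/\prod(\beta-1)$. As in \cite[Lemma 4.4]{HK}, distribute the
maximal prime powers of $\lcm(\beta)$ among the $\beta$ which they divide. This gives
$d/\mu\leq\prod\frac\pi{\pi-1}$, for a set of distinct prime numbers $\pi$ which divide
the $\beta$ of distinct leaves or cycles.

Choose $j_0$ with $p\,|\,b_{j_0}$. At most one of these leaves and cycles meets
$P(j_0)$. Each of them contributes a factor at least $\beta-1$ to $\mu$, and
$\mu(N-P(j_0))\leq k$ by \eqref{2.3}. So $\prod(\pi-1)\leq k$ after omitting at most one
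$\pi$. Thus there are at most $\sigma+1$ prime numbers $\pi$.

For the last statement take $x_0^{p-1}+x_1^2x_0+\sum_{i=2}^\sigma x_i^{p_i}$ with a large
prime number $p\equiv2\bmod p_2...p_\sigma$. It has $d/\mu=\frac{p-1}p\,l(\sigma)$.
\hfill$\Box$

\section{The gaps in three and four variables}\label{s5}

\noindent
Following \cite{HK}, a number $\mu>2^n$ is an {\it $n$-gap} if it is not the Milnor number
of a singularity in $n$ variables with weights less than $\frac12$. By
\cite[Corollary 6.3]{HK}, a prime number $\mu>2^n$ is an $n$-gap if $n\geq3$ and
$\frac12(\mu-(-1)^n)$ is prime. Let $\GG$ be the set of prime numbers $q>8$ such that
$\frac{q+1}2$ is prime. They satisfy $q\equiv1\bmod12$.

\begin{theorem}\label{t5.1}
(a) The $3$-gaps are $9$ and the elements of $\GG$.

(b) The $4$-gaps are $17$, $18$, $19$, $27$ and the following numbers:
\begin{itemize}
\item[(i)] the prime numbers $\mu>16$ such that $\frac{\mu-1}2$ is prime;
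\item[(ii)] the numbers $2q$ with $q\in\GG$ such that $2q-1$ is prime;
\item[(iii)] the numbers $3q$ with $q\in\GG$ and $q\equiv1\bmod8$ such that
$\frac{3q-1}2$ is prime and $3q+2$ has no positive divisor $\equiv7\bmod9$.
\end{itemize}
\end{theorem}

{\bf Proof:}
For $\mu\leq500$ these are the gaps computed in \cite[section 5]{HK}. There (ii) gives
$74$ and $314$, and (iii) gives $219$. So let $\mu>500$.

\medskip
{\bf Step 1,} constructions.
Every number $\geq2$ is a Milnor number in one variable, and every number $\geq4$ is one
in two variables, by the series $A$ and $D$. Milnor numbers multiply under sums in
separate variables. A chain with $a_n=2$ has
\begin{align*}
\mu+1&=(a_1+1)(a_2+1)&&\textup{for }n=3,\\
\mu-1&=(a_1+1)\bigl(a_2(a_3+1)-1\bigr)&&\textup{for }n=4.
\end{align*}
So a $3$-gap is prime, and $\mu+1$ is twice a prime number. This proves (a).

For $n=4$ the last factor can be $8$ or any odd number $\geq5$. So if $\mu$ is a $4$-gap,
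then $\mu-1$ is a prime number or twice a prime number. Also, $\mu$ is not a product of two
numbers $\geq4$. Thus $\mu$ is prime, or by (a) $\mu=kq$ with $k\in\{2,3\}$ and $q\in\GG$.
The prime case gives (i).

Two more families are needed. If $q=4a+1$ with odd $a\geq3$, take the weights
\begin{equation}\label{5.1}
\tfrac1{6a+1}(4,\,2a-1,\,2a+1,\,2a)
\end{equation}
and the monomials $x_1^ax_3$, $x_2^3x_1$, $x_3^2x_2$, $x_4^2x_3$, $x_1^{(a+1)/2}x_4x_2$.

If $q\in\GG$ and $3q+2=tt'$ with $t'\equiv7\bmod9$, then $t$ is odd and $t\equiv2\bmod9$.
So $s=\frac{t-2}3$ and $a=\frac{t'+2}3$ are positive multiples of $3$. Take the weights
$(\frac2t,\frac st,\frac{2s+2}{at},\frac13)$ and the monomials $x_1^{s+1}x_2$, $x_2^3x_1$,
$x_3^ax_2$, $x_4^3$, $x_1^{s/3}x_3^{2a/3}x_4$.

In each family the first four monomials satisfy (C) for all $J$ with $|J|\leq2$ except one
pair, and the fifth monomial takes care of this pair. Both families have $\mu=3q$. So every
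$4$-gap is in the list.

Conversely, let $f$ be a singularity in four variables with $\mu=kq>500$, $k\in\{2,3\}$ and
$q\in\GG$, such that $\mu-1$ is a prime number or twice a prime number. It remains to show
that $k=3$, and that $q\equiv5\bmod8$ or $3q+2$ has a divisor $\equiv7\bmod9$.

\medskip
{\bf Step 2,} the graph is connected.
Let $Z=\{1,...,r\}$ be the cycle, numbered as in section \ref{s4}, with denominator $t\geq3$
and $A=a(Z)$. All $t_j$ are multiples of $t$, so $\mu\equiv1\bmod t$. Hence
$\mu=\varepsilon t+1$ with $\varepsilon\in\{1,2\}$, and $t\geq250$. By lemma \ref{t2.1} (a)
\begin{equation}\label{5.2}
\mu(N-Z)=\frac\mu A\leq\frac{2t+1}{t-1}<3.
\end{equation}
A path $[h,e)$ with two vertices has $\mu[h,e)=1+a_{\kappa(h)}(a_h-1)/(1-w_e)>3$. So all
vertices $y\notin Z$ are leaves attached to $Z$, and
$\mu_y=(a_y-1+w_{\kappa(y)})/(1-w_{\kappa(y)})$. If $r=3$, write $A+1=gt$. Solving the linear
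equations for the weights gives
\begin{equation}\label{5.3}
gs_3=a_1(a_2-1)+1\geq3.
\end{equation}
In this case we can suppose $\kappa(4)=3$. If some leaf has $a_y\geq3$, then \eqref{5.2}
forces $r=3$, $g=1$ and $s_3=1$, which contradicts \eqref{5.3}. So all leaves have $a_y=2$.

The case $r=4$ is impossible, as $\mu=A$ would have at least four prime factors. The case
$r=1$ contradicts lemma \ref{t2.1} (c).

Let $r=2$. If both leaves are attached to the same vertex, their common weight exceeds
$\frac13$ by \eqref{5.2}, and lemma \ref{t2.1} (c) gives $w_1=w_2$. So in any case
$\mu=(1+\frac t{s_1})(1+\frac t{s_2})$. From $A\equiv1\bmod t$ and $A<\mu$ we get $A=t+1$ and
$\mu=2t+1$. Then $s_1=a_2-1$, $s_2=a_1-1$ and $t=s_1s_2+s_1+s_2$. The two formulas for $\mu$
now give $(s_1-2)(s_2-2)=4$, which contradicts $t\geq250$.

Let $r=3$. The equation $\varepsilon t+1=(gt-1)\frac{t+s_3}{t-s_3}$ simplifies to
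$$(g+\varepsilon)s_3=(\varepsilon-g)t+2.$$
With \eqref{5.3} this forces $g=1$, $\varepsilon=2$ and $3(a_2-1)=a_2a_3$. So $a_2=3$ and
$a_3=2$, and the weights are \eqref{5.1} with $a=a_1$. Thus $k=3$ and $q=4a+1$. By lemma
\ref{t2.2}, $\gcd(4,2a)$ divides one of the numbers $6a-3$, $4a+2$, $4a+1$. So $a$ is odd and
$q\equiv5\bmod8$.

\medskip
{\bf Step 3,} the graph is not connected.
Choose $j_0$ with $q\,|\,b_{j_0}$, and let $D$ be its component. By \eqref{2.3}
\begin{equation}\label{5.4}
k=\frac{b_{j_0}}q\cdot\frac{a(Z)}{b_e}\cdot\gamma[j_0,e)\cdot\mu(N-P(j_0)),
\end{equation}
with all factors at least $1$. Each component contributes at least $2$ to $\mu$, and at least
$4$ if it has more than one vertex. So $N-D$ is a single vertex, say $4$, and $a_4\leq k$.

If $D$ were a chain or a cycle, then $w_1,w_2,w_3$ would be the weights of a singularity with
Milnor number $kq/a_4$. This integer would be $q$, which contradicts (a). Two graphs remain.

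{\it Case 1,} $\kappa(1)=\kappa(2)=\kappa(3)=1$. Say $3\notin P(j_0)$. Then \eqref{5.4} gives
$k=3$, $a_4=2$ and $\mu(D-P(j_0))\leq\frac32$. So the leaves outside $P(j_0)$ have exponent $2$
and weight above $\frac13$. By lemma \ref{t2.1} (c) there is only one, so $j_0=2$. Now
\eqref{5.4} gives $b_2=q$, $\gamma_2=1$ and $\mu_3=\frac32$. Thus $w_3=\frac25$, $w_1=\frac15$,
$s_2=4$ and $q=5a_2-4$. Apply lemma \ref{t2.2} to the vertices $2$ and $3$. As $b_2$ and $b_3$
are odd, $h=4$, and so $3\,|\,a_2$. Then $q\equiv2\bmod3$, a contradiction.

{\it Case 2,} $\kappa(1)=\kappa(3)=2$ and $\kappa(2)=1$. As $a_4\geq2$, \eqref{5.4} gives
$b_{j_0}=q$. If $j_0\in\{1,2\}$, then by \eqref{2.1} one of $a_1,a_2$ is equal to $q$. Then
$a(Z)/b_{j_0}\geq2$, which contradicts \eqref{5.4}. So $j_0=3$. Since $a(Z)/b_2=a_2/s_1>1$, we get
$k=3$, $a_4=2$, $\gamma_3=1$ and $a_2/s_1=\frac32$. The number $a_2$ divides $b_1$, so it is
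coprime to $s_1$. Thus $a_2=3$, $s_1=2$, $t_1=3s_2+2$, $s_3=2s_2+2$ and $t_3=a_3t_1$. This gives
$$3q+2=t_1(3a_3-2).$$
Apply lemma \ref{t2.2} to the vertices $1$ and $3$. As $b_1$ and $b_3$ are odd, $h=4$, and so
$3\,|\,a_3$. Therefore $3a_3-2\equiv7\bmod9$. \hfill$\Box$

\begin{remarks}\label{t5.2}
(i) For $n=3$ every non-gap is the Milnor number of a sum of chains. For $n=4$ this is false:
the number $39$ comes from \eqref{5.1} with $a=3$, but from no sum of chains.

(ii) We do not determine the gaps for $n\geq5$. For $n=3$, theorem \ref{t5.1} shows that there
are infinitely many gaps if and only if $p$ and $2p-1$ are infinitely often both prime.
\end{remarks}

\end{document}
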